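\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\hl{\hat\lambda}
\def\one{{\mathbf 1}}
\renewcommand{\phi}{\varphi}

\title[The Position of Nonlocal KPP Fronts in Random Media]
{The Position of Nonlocal KPP Fronts in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the front, up to an error $O(\log^2 t)$ in time, for KPP equations with a symmetric
nonlocal diffusion of order $\alpha\in(0,2)$, in every dimension $d$ and every stationary medium
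with a finite range of dependence. Its position is given by an explicit optimization over cascades
of favorable islands. With $q=d/(d+\alpha)$, the volume invaded at time $t$ equals, up to powers
of $t$, the expected mass of the linearized problem at time $qt$. For a class of i.i.d.\ media we
find, with exact constants, a correction of order $t^{q}$ to the exponential spreading law and a
further nonlinear delay of order $t^{q^2}$. Almost all of the population then lives in colonies
ahead of the front.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We consider the spreading, through a random environment, of initially localized solutions of
\begin{equation}\label{main}
u_t+L^\alpha[u]=f(x,u)\ \text{ in }\ \RR^d\times(0,\infty)\quad\text{and}\quad u(\cdot,0)=u_0 .
\end{equation}
The diffusion is the operator
\[
L^\alpha[u](x):=\mathrm{p.v.}\int\big(u(x)-u(y)\big)J(x,y)\,dy ,
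\]
whose kernel is symmetric and comparable to $|x-y|^{-d-\alpha}$; see \eqref{A1}. The reaction is of
KPP type, and its growth rate $\mu(x)=\partial_uf(x,0)$ may change sign; see \eqref{A2}. The pair
$(J,\mu)$ is stationary with a finite range of dependence, and the top $\Lambda$ of the spectrum of
$\mu-L^\alpha$ is positive; see \eqref{A3} and \eqref{A4}.

\medskip\noindent
For periodic media, Souganidis and Tarfulea \cite{ST} proved that the solution passes from $0$ to its
steady state where $|x|^{d+\alpha}=e^{\Lambda t+o(t)}$. Their corrector is the periodic principal
eigenfunction. A random medium has in general no such corrector, because the rate $\Lambda$ is
approached only on rare islands. Moreover, a law with an error $e^{o(t)}$ does not say how the
invasion proceeds, or whether there is a single front. Our purpose is to resolve this error.

\medskip\noindent
The answer depends on the medium through one function. Let $\lambda(D)$ be the largest eigenvalue of
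$\mu-L^\alpha$ in $D$ with zero exterior data; see \eqref{lambdaD}. We define the density of islands
with growth rate $\beta$, and the cost of a jump from the nearest one, by
\begin{equation}\label{Nrho}
N(\beta):=\sup_{n=2,3,\dots}n^{-d}\,\PP\big[\lambda\big((0,n)^d\big)\ge\beta\big],\qquad
\rho(\beta):=\frac1q\log\frac1{N(\beta)},\qquad\text{where}\quad q:=\frac d{d+\alpha}.
\end{equation}
Indeed, the nearest island is at a distance of about $N^{-1/d}$, where the kernel has size $e^{-\rho}$.
Set $\vartheta:=(3+q)/4$ and $\beta_*:=\vartheta\Lambda$. For $L\ge0$, let
\begin{equation}\label{cascade}
\cT(L):=\inf\Big\{\frac L{\beta_1}+\frac{\rho(\beta_1)}{\beta_2}+\dots+\frac{\rho(\beta_{n-1})}{\beta_n}
\ :\ n\ge1,\ \ \beta_i\in[\beta_*,\Lambda],\ \ \beta_n=\beta_*\Big\},
\end{equation}
and let $\Phi_-$ be the inverse function of $\cT$. The formula describes a cascade. A population of
density $e^{-L}$ first saturates the islands of rate $\beta_1$. These seed their surroundings with the
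density $e^{-\rho(\beta_1)}$, which then saturates the more common islands of rate $\beta_2$, and so on.

\medskip\noindent
We follow the invaded set and its inner and outer radii,
\[
\Omega(t):=\{x: u(x,t)\ge h\},\qquad R_-(t):=\sup\{r:B_r\subset\Omega(t)\},\qquad
R_+(t):=\sup\{|x|:x\in\Omega(t)\}.
\]
If the reaction is favorable everywhere, in the sense of \eqref{A6}, the level $h$ is any constant in
$(0,1)$. Otherwise there may be large hostile zones in which $u$ stays small forever, and we take
$h=t^{-\sigma}$ with any fixed $\sigma\ge\sigma_0$, where $\sigma_0$ is a deterministic constant. All the
results hold for both choices. The main one locates the front.

\begin{theorem}\label{thm1}
Assume \eqref{A1}--\eqref{A5}. There is a deterministic $C$ such that, almost surely and for all large $t$,
\[
\big|(d+\alpha)\log R_-(t)-\Phi_-(t)\big|\le C\log^2t .
\]
Moreover, $|\Omega(t)\cap B_r|\le t^{-1}|B_r|$ whenever $(d+\alpha)\log r\ge\Phi_-(t)+C\log^2t$.
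\end{theorem}

\noindent One always has $\Phi_-(t)/t\to\Lambda$, so the content of the theorem lies in the lower order
terms. Its last assertion shows that $R_-$ is not set by a few exceptional holes: the invaded fraction
of space drops from one to almost zero at that radius.

\medskip\noindent
The second result measures what lies beyond this front. Let $v$ solve $v_t+L^\alpha[v]=\mu v$ with
$v(\cdot,0)=1$. With $\beta$ ranging over $[\beta_*,\Lambda]$, set
\[
m(t):=\EE\int_{(0,1)^d}v(x,t)\,dx,\qquad \Phi(t):=\sup_\beta\big(\beta t-\rho(\beta)\big),\qquad
\Phi_+(t):=\sup\{\beta t:\rho(\beta)\le\beta t\}.
\]

\begin{theorem}\label{thm2}
Assume \eqref{A1}--\eqref{A5}. Then $\log m(qt)=q\Phi(t)+O(\log t)$. There is a deterministic $C$ such
that, almost surely and for all large $t$, both $|\Omega(t)|$ and $\int u(x,t)\,dx$ lie between
$t^{-C}m(qt)$ and $t^{C}m(qt)$, and
\[
\Phi_+(t-C\log t)\le(d+\alpha)\log R_+(t)\le\Phi_+(t+C\log t).
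\]
\end{theorem}

\noindent Thus the almost sure size of the nonlinear population is given by an expectation for the linear
equation, taken at the earlier time $qt$.

\medskip\noindent
The functions $\Phi_-$, $\Phi$ and $\Phi_+$ differ already in the simplest random medium. Let $\kappa$ be
the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ in the ball of unit volume.

\begin{theorem}\label{thm3}
Assume \eqref{A2} and \eqref{A5}, and let $L^\alpha=(-\Delta)^{\alpha/2}$. Suppose that $\mu$ takes
i.i.d.\ constant values on the cubes $i+[0,1)^d$, $i\in\ZZ^d$, and that these attain their essential
supremum $\Lambda>0$ with probability $e^{-\nu}\in(0,1)$. Let
\[
\chi:=\frac{\kappa^q}{q}\Big(\frac\nu{1-q}\Big)^{1-q},\qquad
\chi':=\chi\Big(\frac{(1-q)\chi}\Lambda\Big)^q,\qquad
\chi_+:=\kappa\Big(\frac{\nu}{q\Lambda}\Big)^{\alpha/d}.
\]
Then, almost surely as $t\to\infty$,
\begin{align}
(d+\alpha)\log R_-(t)&=\Lambda t-(\chi+o(1))\,t^{q},\label{iid1}\\
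(d+\alpha)\log R_+(t)&=\Lambda t-(\chi_++o(1))\,t^{1-\alpha/d}+O(\log t),\label{iid2}\\
\log\big(|\Omega(t)|/|B_{R_-(t)}|\big)&=(q\chi'+o(1))\,t^{q^2}.\label{iid3}
\end{align}
The solution of the linearized equation with the same datum $u_0$ exceeds $1$ on a ball $B_r$ with
\begin{equation}\label{iid4}
(d+\alpha)\log\big(r/R_-(t)\big)=(\chi'+o(1))\,t^{q^2}.
\end{equation}
\end{theorem}

\noindent Since $1-\alpha/d<q$, the ratio $R_+/R_-$ grows like a stretched exponential. By \eqref{iid3},
the fully invaded ball contains a vanishing fraction of the invaded set. By \eqref{iid4}, saturation
delays the front by at least a power of $t$.

\medskip\noindent
For local diffusion, the delay of a KPP front behind its linearization is logarithmic. This goes back
to Bramson \cite{Br}, and was extended to periodic media by Hamel, Nolen, Roquejoffre and Ryzhik
\cite{HNRR}. In one-dimensional random media, the speed was found by G\"artner and Freidlin \cite{GF}.
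Under further assumptions, Drewitz and Schmitz \cite{DS} proved a logarithmic bound on the delay, and
\v Cern\'y, Drewitz and Schmitz \cite{CDS} showed that the width of the front can be unbounded.

\medskip\noindent
For kernels with algebraic tails, exponential spreading was established by Garnier \cite{Ga} and by
Cabr\'e and Roquejoffre \cite{CR}. For the fractional Laplacian, the level sets become spherical in
homogeneous media (Roquejoffre and Tarfulea \cite{RT}), and in periodic media the low level sets stay
within constant factors of $e^{\Lambda t/(d+\alpha)}$ (Cabr\'e, Coulon and Roquejoffre \cite{CCR}).
Besides \cite{ST}, periodic problems are treated by L\'eculier \cite{Le} and by L\'eculier, Mirrahimi and
Roquejoffre \cite{LMR}. Theorem~\ref{thm3} shows that this picture of a single front does not survive in
a random medium, however weak the disorder.

\medskip\noindent
The linear equation with a random potential is the parabolic Anderson model; see K\"onig \cite{Ko} and
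Sznitman \cite{Sz}. For stable processes among Poissonian traps, the asymptotics of $m$ are due to Donsker
and Varadhan \cite{DV}. The almost sure behavior of $v$ was studied by Kaleta and Pietruska-Pa\l uba
\cite{KP1} and by Wang \cite{Wa}, and the exponent $q$ appears in these works. Growth by successive
colonization of distant sites occurs in particle models, notably in Hallatschek and Fisher \cite{HF} and
in the lilypad model of Ortgiese and Roberts \cite{OR}. We know of no earlier counterpart of
\eqref{cascade} for a reaction-diffusion equation.

\medskip\noindent
The proof of Theorem~\ref{thm1} has three steps. $(i)$ We cut space into cubes of side about
$t^{1/\alpha}$ and reduce \eqref{main} to an infinite system of differential inequalities. Describing a
medium by the eigenvalues of cubes is standard for the Anderson model, and the localization identity that
we use is the one in Lieb and Yau \cite{LY}. $(ii)$ The bound $u\le1$ turns this system into a nonlinear
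inequality between time transforms of the solution at different growth rates. We show that it closes at a
single observation point, and solving it gives \eqref{cascade}. This is the main step, and it uses no
independence. $(iii)$ We realize a nearly optimal cascade by a chain of subsolutions.

\medskip\noindent
Step $(i)$ needs $L^\alpha$ to be self-adjoint. The operators of \cite{ST} are therefore covered when their
kernel does not depend on $x$, but not in general. We do not claim that the error $\log^2t$ is optimal.

\subsection*{Organization of the paper}
Section~2 contains the assumptions and two preliminary lemmas. In Section~3 we state the upper and lower
bounds, Propositions~\ref{upper} and~\ref{lower}, and deduce Theorem~\ref{thm1}. These propositions are
proved in Sections~4 and~5. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~6 and~7. The Appendix
computes the asymptotics of $N$ for the i.i.d.\ medium.

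\subsection*{Notation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\|\cdot\|$ for the norm of $L^2(\RR^d)$. For
$z\in\ZZ^d$ we set $k_z:=(1+|z|)^{-d-\alpha}$, and $*$ is convolution on $\ZZ^d$. The positive constants
$c$ and $C$ change from line to line. They are deterministic and depend only on $d$, $\alpha$, the law of
the medium, the constants in the assumptions, $u_0$ and the choice of level. Numbered constants are fixed.

\section{Assumptions and Preliminary Results}

\noindent We assume that $\alpha\in(0,2)$ and that $J$ is measurable with, for some $M\ge1$,
\begin{equation}\label{A1}
J(x,y)=J(y,x)\quad\text{and}\quad M^{-1}\le J(x,y)|x-y|^{d+\alpha}\le M .
\end{equation}
The reaction is measurable in $x$, uniformly Lipschitz in $u\in[0,1]$, and satisfies
\begin{equation}\label{A2}
\mu(x)u-Mu^2\le f(x,u)\le\mu(x)u,\qquad|\mu|\le M,\qquad f(x,1)\le0 .
\end{equation}
The medium $(J,\mu)$ is a jointly measurable random field, and
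\begin{equation}\label{A3}
\begin{gathered}
\text{its law is invariant under translations by $\ZZ^d$, and}\\
\text{$(J|_{D\times D},\mu|_D)$ and $(J|_{D'\times D'},\mu|_{D'})$ are independent if }
\operatorname{dist}(D,D')\ge M .
\end{gathered}
\end{equation}
No further statistical assumption is made on $f$. Deterministic periodic media satisfy \eqref{A3}.

\medskip\noindent
Let $\cE(\phi,\psi):=\frac12\iint(\phi(x)-\phi(y))(\psi(x)-\psi(y))J(x,y)\,dx\,dy$. For a bounded open set $D$,
\begin{equation}\label{lambdaD}
\lambda(D):=\max\Big\{\int\mu\phi^2-\cE(\phi,\phi):\ \phi\in H^{\alpha/2}(\RR^d),\ \phi=0\text{ outside }D,\
\|\phi\|=1\Big\}.
\end{equation}
The condition for invasion is
\begin{equation}\label{A4}
\Lambda:=\sup\{\beta:N(\beta)>0\}>0 .
\end{equation}
Almost surely, $\lambda(D)\le\Lambda$ for all $D$, and by \eqref{A3} the supremum of the $\lambda(D)$ is
$\Lambda$. The function $\rho$ is nondecreasing, is at least $\log2$, and is finite for $\beta<\Lambda$.
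The initial datum is deterministic, is not almost everywhere zero, and satisfies
\begin{equation}\label{A5}
0\le u_0(x)\le\min\big(1,M|x|^{-d-\alpha}\big).
\end{equation}
Only when the level $h$ is a constant do we also assume that
\begin{equation}\label{A6}
f(x,u)\ge M^{-1}u(1-u).
\end{equation}

\medskip\noindent
By the theorem of Chen and Kumagai \cite{CK} and scaling, \eqref{A1} implies that $P_t=e^{-tL^\alpha}$
satisfies $P_t1=1$ and has a kernel with
\begin{equation}\label{heat}
c\min\big(t^{-d/\alpha},t|x-y|^{-d-\alpha}\big)\le p_t(x,y)\le C\min\big(t^{-d/\alpha},t|x-y|^{-d-\alpha}\big).
\end{equation}
We work with the mild solution of \eqref{main}. It is also the weak solution in $L^2$, and it takes
values in $[0,1]$. The comparison principle follows as usual by testing with the positive part of a
difference. In particular,
\begin{equation}\label{crude}
e^{-2Mt}P_t[u(\cdot,s)]\le u(\cdot,s+t)\le e^{Mt}P_t[u(\cdot,s)]\quad\text{and}\quad
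u(x,1)\ge c(1+|x|)^{-d-\alpha}.
\end{equation}

\medskip\noindent
Fix $\zeta\in C_c^\infty((-1,1)^d)$ with $\zeta\ge0$ and $\sum_{z\in\ZZ^d}\zeta(\cdot-z)^2=1$. For an
integer $\ell\ge1$, let
\[
Q_z:=\ell z+(-\ell,\ell)^d,\qquad\zeta_z(x):=\zeta(x/\ell-z),\qquad\lambda_z:=\lambda(Q_z).
\]
Expanding the squares gives the localization identity
\begin{equation}\label{IMS}
\cE(w,\zeta_z^2w)=\cE(\zeta_zw,\zeta_zw)-\frac12I_z(w),\qquad
I_z(w):=\iint w(x)w(y)\big(\zeta_z(x)-\zeta_z(y)\big)^2J(x,y)\,dx\,dy .
\end{equation}
Note that
\begin{equation}\label{Gk}
\sum_z\big(\zeta_z(x)-\zeta_z(y)\big)^2J(x,y)\le CG(x-y),\qquad
G(x):=\frac{\min(1,|x|^2/\ell^2)}{|x|^{d+\alpha}},\qquad\int G=C\ell^{-\alpha}.
\end{equation}
The first lemma shows that $N$ can be read off from cubes of one size.

\begin{lemma}\label{oneScale}
For all $\beta$ and $\ell$, $\ \PP[\lambda_0\ge\beta]\le(2\ell)^dN(\beta)$ and
$N(\beta)\le C\,\PP[\lambda_0\ge\beta-C\ell^{-\alpha}]$.
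\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Nrho} and stationarity. Let $\phi$ be the maximizer in
\eqref{lambdaD} for $D=(0,n)^d$. Summing \eqref{IMS} over $z$ and using \eqref{Gk}, we find
\[
\lambda(D)\le\sum_z\lambda_z\|\zeta_z\phi\|^2+C\ell^{-\alpha}
\le\max\{\lambda_z:Q_z\cap D\ne\emptyset\}+C\ell^{-\alpha}.
\]
At most $Cn^d$ cubes meet $D$, so a union bound gives the second inequality.
\end{proof}

\noindent Next we consider \eqref{cascade}. The function $\cT$ is an infimum of affine functions with slopes in
$[1/\Lambda,1/\beta_*]$, and $\cT(0)=0$. Hence $\Phi_-$ is well defined and has slopes in $[\beta_*,\Lambda]$.
A \emph{cascade} is a finite sequence $\beta_1,\dots,\beta_n$ in $[\beta_*,\Lambda]$ with all
$\rho(\beta_i)<\infty$. Given $L$, its cost is
\[
\cC:=\sum_{i=1}^n\frac{r_{i-1}}{\beta_i},\qquad\text{where } r_0:=L\ \text{ and }\ r_i:=\rho(\beta_i).
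\]
We call it \emph{reduced} if $r_i<r_{i-1}/2$ for $1\le i<n$.

\begin{lemma}\label{reduce}
If $1\le i<n$ and $r_i\ge r_{i-1}/2$, then deleting $\beta_i$ lowers the cost by at least $r_i/(2\Lambda)$.
A reduced cascade has $n\le C\log(2+L)$.
\end{lemma}

\begin{proof}
Since $\beta_{i+1}/\beta_i\ge3/4$, the cost drops by
\[
\frac{r_{i-1}}{\beta_i}+\frac{r_i}{\beta_{i+1}}-\frac{r_{i-1}}{\beta_{i+1}}
\ge\frac{r_i-r_{i-1}/4}{\beta_{i+1}}\ge\frac{r_i}{2\Lambda}.
\]
In a reduced cascade with $n\ge2$ we have $\log2\le r_{n-1}<2^{1-n}L$.
\end{proof}

\noindent Finally, we record three facts about $k$. We have $k*k\le Ck$. Since $\vartheta>q$, the sum
$\sum_zk_z^\vartheta$ is finite. If $\xi,g\ge0$, $\xi$ is bounded and $\epsilon\le c$, then iteration gives
\begin{equation}\label{resolvent}
\xi\le g+\epsilon\,k*\xi\quad\Longrightarrow\quad\xi\le g+2\epsilon\,k*g .
\end{equation}

\section{Typical Points, Rich Media and Proof of Theorem \ref{thm1}}

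\noindent In Sections 3--6, $T$ is a large integer and $t\in[T+1,T+2]$. We use cubes with
\[
\ell:=\lceil AT^{1/\alpha}\rceil ,
\]
where the large constant $A$ is fixed in Section~4. For $x\in\RR^d$, let $z(x)$ be a point of $\ZZ^d$
nearest to $x/\ell$. We discretize the growth rates by
\[
\gamma_j:=\beta_*+j(\Lambda-\beta_*)/T\quad(0\le j\le T),\qquad
\hl_z:=\min\{\gamma_j:\gamma_j\ge\lambda_z\}.
\]
By Lemma~\ref{oneScale},
\begin{equation}\label{plevel}
\PP[\hl_z=\gamma_j]\le(2\ell)^de^{-q\rho(\gamma_{j-1})}\qquad(1\le j\le T).
\end{equation}
Let $C_0\ge1/\alpha$ be a large constant. We say that $z\in\ZZ^d$ is \emph{typical} if
\begin{equation}\label{typical}
\sum_{y:\ \hl_y=\gamma_j}k_{z-y}\le T^{C_0}e^{-\rho(\gamma_{j-1})}\qquad\text{for all }1\le j\le T.
\end{equation}
We say that the medium is \emph{rich} if, whenever $\beta\in[\beta_*,\Lambda]$, $\rho(\beta)<\infty$ and
$|x|\le e^{2\Lambda T}$, there is a $z$ with
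\begin{equation}\label{rich}
\lambda_z\ge\beta-C_0/T\quad\text{and}\quad|\ell z-x|\le\delta(\beta):=T^{C_0}e^{\rho(\beta)/(d+\alpha)}.
\end{equation}

\begin{lemma}\label{prob}
If $C_0$ is large enough, the following holds almost surely for all large $T$. The medium is rich, the
origin is typical, and, for each $1\le r\le e^{\Lambda T}$, at most $CT^{-2}r^d$ points with $|z|\le r$
are not typical.
\end{lemma}

\begin{proof}
Let $S\subset\ZZ^d$ be a random set with $\PP[y\in S]\le p$ for all $y$. We claim that, for $w>0$,
\[
\PP\Big[\sum_{y\in S}k_{z-y}>w\Big]\le Cpw^{-q}.
\]
For $w\ge1$ this follows from Markov's inequality. For $w<1$, let $D=w^{-1/(d+\alpha)}$. The set $S$ meets
$B_D(z)$ with probability at most $CpD^d$, and the sum over the remaining points has mean at most
$CpD^{-\alpha}$. This proves the claim.

By the claim and \eqref{plevel}, a given point fails to be typical with probability at most
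$CT\ell^dT^{-qC_0}\le T^{-6}$. The assertions on typical points follow from Markov's inequality, applied to
$O(T)$ dyadic radii, and the Borel--Cantelli lemma.

For richness, define $\tilde\lambda_z$ as $\lambda_z$, but integrate in $\cE$ only over pairs of points of
$\ell z+(-2\ell,2\ell)^d$. By \eqref{A1}, $\lambda_z\le\tilde\lambda_z\le\lambda_z+C/T$. By \eqref{A3}, the
$\tilde\lambda_z$ with $z\in5\ZZ^d$ are independent. Fix $x\in\ZZ^d$ and $j$ with $\rho(\gamma_j)<\infty$.
Lemma~\ref{oneScale} gives $\PP[\tilde\lambda_z\ge\gamma_j-C/T]\ge cN(\gamma_j)$. If $C_0$ is large, the ball
of radius $\delta(\gamma_j)/2$ about $x$ contains at least $T^3/N(\gamma_j)$ points $\ell z$ with
$z\in5\ZZ^d$. Hence none of them has $\tilde\lambda_z\ge\gamma_j-C/T$ with probability at most $e^{-cT^3}$.
There are at most $e^{CT}$ relevant pairs $(x,j)$, so the Borel--Cantelli lemma applies. For general $x$
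and $\beta$, round $x$ to $\ZZ^d$ and round $\beta$ down to a $\gamma_j$.
\end{proof}

\noindent This is the only place in Sections 3--6 where independence is used. The next two propositions are
deterministic. In both, $L(x):=(d+\alpha)\log\max(1,|x|)$.

\begin{proposition}\label{upper}
We have $u(x,t)\le e^{-\log^2T}$ if $|x|\ge e^{\Lambda T}$. The same bound holds if $z(x)$ is typical and
$\cT(L(x))\ge T+C\log^2T$.
\end{proposition}

\begin{proposition}\label{lower}
If the medium is rich and $\cT(L(x))\le T-C\log^2T$, then $u(x,t)\ge h$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\Phi_-$ is bi-Lipschitz, Lemma~\ref{prob} and Proposition~\ref{lower} give
\[
(d+\alpha)\log R_-(t)\ge\Phi_-(t)-C\log^2t .
\]
The opposite bound follows from the last assertion of the theorem, which we now prove.

Let $(d+\alpha)\log r\ge\Phi_-(t)+C\log^2t$. Since $\Omega(t)\subset B_{e^{\Lambda T}}$ and
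$\Phi_-(t)\le\Lambda t$, it is enough to consider $r\le e^{\Lambda T}$. If $C$ is large,
Proposition~\ref{upper} shows that $z(x)$ is not typical for any $x\in\Omega(t)$ with $|x|\ge rT^{-2}$. By
Lemma~\ref{prob},
\[
|\Omega(t)\cap B_r|\le(T^{-2d}+CT^{-2})|B_r|\le t^{-1}|B_r| .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{upper}}

\noindent We first derive a system of inequalities for local norms of the solution and use it to get a linear
bound. We then bring in the saturation.

\subsection*{Step 1: reduction to the lattice}
Let $w$ be either $u$ or a solution of the linearized equation with a bounded, nonnegative, compactly
supported datum. Set
\[
a_z(s):=(2\ell)^{-d/2}\|\zeta_zw(\cdot,s)\| .
\]
Since $w=\sum_y\zeta_y^2w$, we have $\|w\|_{L^2(Q_z)}\le C\ell^{d/2}(k*a)_z$. By Schur's test, convolution
with the kernel $G$ of \eqref{Gk} has norm at most $C\ell^{-\alpha}k_{z-y}$ from $L^2(Q_y)$ to $L^2(Q_z)$.
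The integrand of $I_z$ vanishes unless one of its two variables lies in $Q_z$. Therefore
$I_z(w)\le C\ell^{d-\alpha}(k*a)_z^2$. Testing the equation with $\zeta_z^2w$ and using \eqref{A2},
\eqref{lambdaD} and \eqref{IMS}, we obtain
\begin{equation}\label{ode}
\frac d{ds}a_z^2\le2\lambda_za_z^2+C\ell^{-\alpha}(k*a)_z^2 .
\end{equation}
Pointwise bounds are recovered from \eqref{heat} and the upper bound in \eqref{crude}:
\begin{equation}\label{point}
w(x,s+s')\le C\ell^d\,(k*a(s))_{z(x)}\qquad\text{for }1\le s'\le2 .
\end{equation}

Fix a horizon $S\le T$. For $\beta\in[\beta_*,\Lambda]$, let
\[
\xi_z(\beta):=\sup_{0\le s\le S}e^{-\beta s}a_z(s),\qquad \mathcal I_\beta:=\{y:\hl_y>\beta\}.
\]
If $z\notin\mathcal I_\beta$, then $\lambda_z\le\beta$, and integrating \eqref{ode} gives
\[
\xi_z(\beta)\le a_z(0)+\epsilon\,(k*\xi(\beta))_z,\qquad\text{where}\quad
\epsilon:=(CT\ell^{-\alpha})^{1/2}\le CA^{-\alpha/2}.
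\]
We choose $A$ so large that $\epsilon$ is as small as required in this section. For every $z$, the last
inequality holds with $a(0)$ replaced by $g:=a(0)+\one_{\mathcal I_\beta}\xi(\beta)$. By \eqref{resolvent},
\begin{equation}\label{xi1}
\xi(\beta)\le g+2\epsilon\,k*g .
\end{equation}
We apply this at $y$ with $\beta=\hl_y$. Since $y\notin\mathcal I_{\hl_y}$, we get
\begin{equation}\label{xi2}
\xi_y(\hl_y)\le C(k*a(0))_y+2\epsilon\sum_{y'\in\mathcal I_{\hl_y}}k_{y-y'}\,\xi_{y'}(\hl_y).
\end{equation}

\subsection*{Step 2: the linear bound}
Let $Y_y:=\sup_{s\le S}e^{\hl_y(S-s)}a_y(s)$, so that $a_y(S)\le Y_y$. If $\hl_{y'}>\hl_y$, then
$e^{\hl_yS}\xi_{y'}(\hl_y)\le Y_{y'}$. Hence \eqref{xi2} yields
$Y\le Ce^{\hl S}(k*a(0))+2\epsilon\,k*Y$. Using \eqref{resolvent} and \eqref{point}, we conclude that, for
$1\le s'\le2$,
\begin{equation}\label{linear}
w(x,S+s')\le C\ell^d\sum_yk_{z(x)-y}\,e^{\hl_yS}\,(k*a(0))_y .
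\end{equation}
From now on $w=u$ and $S=T$. By \eqref{A5} we have $a(0)\le Ck$, so
\begin{equation}\label{linearu}
u(x,t)\le C\ell^d\sum_yk_{z(x)-y}\,e^{\hl_yT}\,k_y .
\end{equation}
The right side is at most $T^Ce^{\Lambda T}|x|^{-d-\alpha}$. Since $d+\alpha>1$, this proves the first
assertion of the proposition.

\subsection*{Step 3: saturation}
Because $u\le1$, we have $a_y\le1$. For $\beta\le\hl_y$ this implies
$e^{-\beta s}a_y\le(e^{-\hl_ys}a_y)^{\beta/\hl_y}$, that is,
\[
\xi_y(\beta)\le Z_y^\beta,\qquad\text{where}\quad Z_y:=\xi_y(\hl_y)^{1/\hl_y}\le1 .
\]
One may think of $-\log Z_y$ as a lower bound for the time at which $Q_y$ saturates. Now \eqref{xi2} becomes
\begin{equation}\label{Z}
Z_y^{\hl_y}\le Ck_y+2\epsilon\sum_{y'\in\mathcal I_{\hl_y}}k_{y-y'}Z_{y'}^{\hl_y}.
\end{equation}
Fix $x$ with $|x|\le e^{\Lambda T}$, let $z=z(x)$, and define
\[
F(\beta):=k_z+\sum_{y\in\mathcal I_\beta}k_{z-y}Z_y^\beta<\infty .
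\]
By \eqref{xi1}, $(k*\xi(\beta))_z\le CF(\beta)$. Hence \eqref{point} gives
\begin{equation}\label{uF}
u(x,t)\le C\ell^de^{\beta T}F(\beta)\qquad\text{for every }\beta\in[\beta_*,\Lambda].
\end{equation}
The key fact is that $F$ satisfies a closed inequality.

\begin{lemma}\label{closed}
For every $\beta\in[\beta_*,\Lambda]$,
\[
F(\beta)\le Ck_z+C\sum_{y\in\mathcal I_\beta}k_{z-y}\,F(\hl_y)^{\beta/\hl_y}.
\]
\end{lemma}

\begin{proof}
Write $y'\prec y$ if $|y'-z|<2|y-z|$. The triangle inequality shows that
\begin{equation}\label{dichotomy}
k_{z-y}\le Ck_{z-y'}\ \text{ if }y'\prec y,\qquad k_{y-y'}\le Ck_{z-y'}\ \text{ otherwise}.
\end{equation}
Let $y\in\mathcal I_\beta$. We apply the second bound in \eqref{Z}, where we regard $k_y=k_{y-0}$ as a term
with $y'=0$. The terms that do not satisfy $y'\prec y$ then add up to at most $CF(\hl_y)$, and so
\[
Z_y^{\hl_y}\le CF(\hl_y)+Ck_y\one_{0\prec y}
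+2\epsilon\sum_{y'\in\mathcal I_\beta,\ y'\prec y}k_{y-y'}Z_{y'}^{\hl_y}.
\]
We raise this to the power $\beta/\hl_y\in[\vartheta,1]$. Such powers are subadditive, and $k\le1$ and
$2\epsilon\le1$. Thus
\[
Z_y^\beta\le CF(\hl_y)^{\beta/\hl_y}+Ck_y^\vartheta\one_{0\prec y}
+(2\epsilon)^\vartheta\sum_{y'\in\mathcal I_\beta,\ y'\prec y}k_{y-y'}^\vartheta Z_{y'}^\beta .
\]
Multiply by $k_{z-y}$ and sum over $y\in\mathcal I_\beta$. By the first bound in \eqref{dichotomy} and the
summability of $k^\vartheta$, the second term contributes at most $Ck_z$, and the third at most
\[
C\epsilon^\vartheta\sum_{y'\in\mathcal I_\beta}k_{z-y'}Z_{y'}^\beta\le\tfrac12F(\beta).
\]
Absorbing the latter into the left side proves the lemma.
\end{proof}

\subsection*{Step 4: the cascade}
Assume now that $z$ is typical. Let $L=L(x)\le CT$, so that $k_z\le T^Ce^{-L}$, and write
$F(\gamma_j)=e^{-\gamma_js_j}$. Lemma~\ref{closed} and \eqref{typical} give
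\[
e^{-\gamma_js_j}\le T^Ce^{-L}+T^C\sum_{i>j}e^{-\rho(\gamma_{i-1})-\gamma_js_i}.
\]
There are at most $T+1$ terms on the right. Hence, for some $C_1$,
\begin{equation}\label{bellman}
s_j\ge\min\Big\{\frac L{\gamma_j},\ \min_{i>j}\Big(s_i+\frac{\rho(\gamma_{i-1})}{\gamma_j}\Big)\Big\}-C_1\log T .
\end{equation}
Each use of \eqref{bellman} loses $C_1\log T$, so we have to control how many times it is used.

Let $j_*\ge1$ be the largest index with $\rho(\gamma_{j_*-1})\le4\Lambda C_1\log T$. It exists for large $T$
because $\rho(\beta_*)<\infty$. Iterating \eqref{bellman} from $j_*$ produces indices $j_1>\dots>j_n=j_*$.
Let $\cC$ be the cost of the cascade $\beta_i:=\gamma_{j_i-1}$. Since
$1/\gamma_{j_i}\ge(1-C/T)/\beta_i$, we obtain
\begin{equation}\label{penal}
s_{j_*}\ge(1-C/T)\,\cC-nC_1\log T .
\end{equation}
By the choice of $j_*$, we have $\rho(\beta_i)>4\Lambda C_1\log T$ for $i<n$. Therefore each deletion in
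Lemma~\ref{reduce} lowers the right side of \eqref{penal}. We may thus assume that the cascade is reduced,
and then $n\le C\log T$. Its last term is unchanged, and appending $\beta_*$ to it shows that
\[
\cT(L)\le\cC+\rho(\beta_n)/\beta_*\le\cC+C\log T .
\]
Since $\cT(L)\le CT$, it follows that $s_{j_*}\ge\cT(L)-C\log^2T$. Finally, \eqref{uF} with
$\beta=\gamma_{j_*}$ gives
\[
u(x,t)\le C\ell^d\exp\big(-\gamma_{j_*}(\cT(L)-T-C\log^2T)\big).
\]
As $\gamma_{j_*}\ge\beta_*$, the second assertion of the proposition follows.\qed

\section{Proof of Proposition \ref{lower}}

\noindent We begin with the growth of the population on a single island.

\begin{lemma}\label{island}
There is $c_0>0$ with the following property. If $\lambda_z\ge\beta_*/2$ and $u(\cdot,s)\ge b$ on $Q_z$,
where $0<b\le1$, then, for all $x$ and all $s'\ge s+1$,
\[
u(x,s')\ge c_0\min\big(1,b\,e^{\lambda_z(s'-s)}\big)\,(\ell+|x-\ell z|)^{-d-\alpha}.
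\]
For nonnegative solutions of the linearized equation, the same holds with $b\,e^{\lambda_z(s'-s)}$ in place
of the minimum.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be the maximizer in \eqref{lambdaD} for $Q_z$. By comparison,
$e^{\lambda_z}\phi\le e^MP_1\phi$. Hence \eqref{heat} gives $\phi\le C_2$, with $C_2$ independent of $\ell$.
Since $\|\phi\|=1$, we also have $\int\phi\ge1/C_2$.

Let $\psi$ solve $\psi'=\lambda_z\psi-MC_2\psi^2$ with $\psi(s)=b\beta_*/(2MC_2)$. Then $\psi\phi\le1$, and by
\eqref{A2} the function $\psi\phi$ is a subsolution of \eqref{main} in $Q_z$. It vanishes outside $Q_z$ and
lies below $u$ at time $s$. Therefore
\[
u(\cdot,s'-1)\ge\psi(s'-1)\phi\ge c\min\big(1,b\,e^{\lambda_z(s'-s)}\big)\phi .
\]
We conclude by applying \eqref{crude} and \eqref{heat} over the last unit of time. In the linear case, take
$\psi'=\lambda_z\psi$.
\end{proof}

\noindent We say that $z$ is \emph{occupied from time $s$} if $u(x,s')\ge c_0(\ell+|x-\ell z|)^{-d-\alpha}$ for
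all $x$ and all $s'\ge s$. For $\beta\in[\beta_*,\Lambda]$ and $0\le r\le CT$, Lemma~\ref{island} shows that
\begin{equation}\label{step}
\begin{gathered}
\text{if }\lambda_z\ge\beta-C_0/T\text{ and }u(\cdot,s)\ge T^{-C}e^{-r}\text{ on }Q_z,\\
\text{then $z$ is occupied from time }s+r/\beta+C\log T .
\end{gathered}
\end{equation}

\begin{lemma}\label{boost}
There is $C_3$ such that, if $z$ is occupied from time $T-C_3\log T$, then $u(x,t)\ge h$ whenever
$|x-\ell z|\le T^{C_0+1}$.
\end{lemma}

\begin{proof}
From time $T-C_3\log T$ on, we have $u\ge(T+2)^{-\sigma_0}$ on $B_T(x)$, and even $u\ge T^{-\sigma_0}$ there,
if we set $\sigma_0:=(d+\alpha)(C_0+1)+1$. This settles the case $h=t^{-\sigma}$.

Assume \eqref{A6}, and let $\Theta_s$ be the flow of the ordinary differential equation
$\Theta'=M^{-1}\Theta(1-\Theta)$. By Jensen's inequality, $P_s[\Theta_s(g)]$ is a subsolution of \eqref{main}
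for any $0\le g\le1$. We take $s=C_3\log T$ and $g=u(\cdot,t-s)$. Since $P_s1=1$, \eqref{heat} gives
\[
u(x,t)\ge\Theta_s(T^{-\sigma_0})\,(1-CsT^{-\alpha}).
\]
If $C_3>M\sigma_0$, the right side tends to $1$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $L=L(x)$. Since $\cT(L)\le T$, we have $L\le\Lambda T$ and $|x|\le e^{\Lambda T}$. By
Lemma~\ref{reduce}, there is a reduced cascade with $\beta_n=\beta_*$, $\cC\le\cT(L)+1$ and $n\le C\log T$.
It satisfies $r_i\le r_{i-1}+\rho(\beta_*)$ for all $1\le i\le n$.

Let $z_0=0$. For $1\le i\le n$, richness provides $z_i$ with $\lambda_{z_i}\ge\beta_i-C_0/T$ and
$|\ell z_i-x|\le\delta(\beta_i)$. Both $\ell z_{i-1}$ and $\ell z_i$ then lie within
$CT^{C_0}e^{r_{i-1}/(d+\alpha)}$ of $x$. By \eqref{crude}, $u(\cdot,1)\ge T^{-C}e^{-r_0}$ on $Q_{z_1}$.
Likewise, if $z_{i-1}$ is occupied from time $s$, then $u(\cdot,s)\ge T^{-C}e^{-r_{i-1}}$ on $Q_{z_i}$.
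The constants here do not depend on $i$. Applying \eqref{step} $n$ times, we find that $z_n$ is occupied
from time
\[
1+\cC+Cn\log T\le\cT(L)+C\log^2T .
\]
If the constant in the hypothesis is large, this time is at most $T-C_3\log T$. Since
$|x-\ell z_n|\le\delta(\beta_*)\le T^{C_0+1}$, Lemma~\ref{boost} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\noindent Both $\Phi$ and $\log m$ are Lipschitz, so we may replace $t$ by $T$ in their arguments. We work on
the event of Lemma~\ref{prob}. Fix $\bar\beta\in[\beta_*,\Lambda]$ with
\begin{equation}\label{betabar}
\bar\beta T-\rho(\bar\beta)\ge\Phi(T)-1\ge\beta_*T-C .
\end{equation}
By \eqref{plevel},
\begin{equation}\label{moment}
\EE\,e^{q\hl_0T}\le e^{q\beta_*T}+(2\ell)^d\sum_{j=1}^Te^{q(\gamma_jT-\rho(\gamma_{j-1}))}\le T^Ce^{q\Phi(T)}.
\end{equation}

\subsection*{The linear mass}
We apply \eqref{linear} with $S=qT$ to the data $\one_{B_r}$ and let $r\to\infty$. Together with
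\eqref{moment}, this gives $m(qT+1)\le T^Ce^{q\Phi(T)}$.

By Lemma~\ref{oneScale}, the event $\lambda_0\ge\bar\beta-C/T$ has probability at least
$ce^{-q\rho(\bar\beta)}$. On it, Lemma~\ref{island} gives $v(\cdot,qT)\ge T^{-C}e^{q\bar\beta T}$ on
$(0,1)^d$. Hence $m(qT)\ge T^{-C}e^{q\Phi(T)}$.

\subsection*{The invaded volume}
Since $h|\Omega(t)|\le\int u(x,t)\,dx$, it is enough to bound the integral from above and $|\Omega(t)|$ from
below. Comparing sums with integrals, we have, for $b>0$ and $b'\ge1$,
\[
\sum_z\min(1,bk_z)\le C\min(b,b^q),\qquad
\sum_y\min\big(b'k_y,(b'k_y)^q\big)\le C(b')^q\log(2+b').
\]
The first bound, \eqref{linearu} and $u\le1$ give
\[
\int u(x,t)\,dx\le T^C\sum_y\min\big(e^{\hl_yT}k_y,(e^{\hl_yT}k_y)^q\big).
\]
By stationarity, the second bound and \eqref{moment}, the last sum has expectation at most
$T^Ce^{q\Phi(T)}$. Markov's inequality and the Borel--Cantelli lemma yield the upper bound.

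For the lower bound, define $R$ by $(d+\alpha)\log R=\bar\beta T-C_4\log T$. If $C_4$ is large, then by
\eqref{crude} and \eqref{step} every $z$ with $|\ell z|\le R$ and $\lambda_z\ge\bar\beta-C_0/T$ is occupied
from time $T-C_3\log T$. By Lemma~\ref{boost}, $Q_z\subset\Omega(t)$ for all such $z$. In view of
\eqref{betabar}, $R$ is much larger than $\delta(\bar\beta)$. Thus $B_R$ contains
$c(R/\delta(\bar\beta))^d$ disjoint closed balls of radius $\delta(\bar\beta)$, and by richness each of them
contains such a point $\ell z$. Hence
\[
|\Omega(t)|\ge c\big(R/\delta(\bar\beta)\big)^d\ge T^{-C}e^{q\Phi(T)}.
\]

\subsection*{The outer radius}
Note that $\Phi_+$ is nondecreasing. Let $t'=T-C_5\log T$, and choose $\beta$ with $\rho(\beta)\le\beta t'$
and $\beta t'\ge\Phi_+(t')-1$. Set $R=T^{C_0}e^{\beta t'/(d+\alpha)}$, so that $R\ge\delta(\beta)$. Richness,
applied at a point with $|x|=2R$, gives a $z$ with $R\le|\ell z|\le3R$ and $\lambda_z\ge\beta-C_0/T$. If
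$C_5$ is large, then $\ell z\in\Omega(t)$ by \eqref{crude}, \eqref{step} and Lemma~\ref{boost}. This proves
the lower bound.

Conversely, let $x\in\Omega(t)$. We group the terms of \eqref{linearu} according to the value of $\hl_y$.
Since $h\ge T^{-C}$, there is a $j$ with
\[
e^{\gamma_jT}\sum_{y:\ \hl_y=\gamma_j}k_{z(x)-y}k_y\ge T^{-C}.
\]
Let $\beta=\gamma_{\max(j-1,0)}$. The sum is at most $Ck_{z(x)}\le T^Ce^{-L(x)}$. It is also at most
$T^Ce^{-\rho(\beta)}$, trivially if $j=0$, and otherwise because the origin is typical. Hence both $L(x)$
and $\rho(\beta)$ are at most $\beta(t+C\log t)$, and so $L(x)\le\Phi_+(t+C\log t)$.\qed

\section{Proof of Theorem \ref{thm3}}

\noindent Write $\beta=\Lambda-E$. By Lemma~\ref{lifshitz}, the number $\Lambda$ of the theorem is the one in
\eqref{A4}, and
\begin{equation}\label{rhoE}
\rho(\Lambda-E)\sim\frac\nu q\Big(\frac\kappa E\Big)^{d/\alpha}\qquad\text{as }E\to0 .
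\end{equation}
The smallest $E$ allowed in the definition of $\Phi_+(t)$ is therefore $(\chi_++o(1))t^{-\alpha/d}$, and
\eqref{iid2} follows from Theorem~\ref{thm2}.

\medskip\noindent
Separating the first term of a cascade gives
\[
\cT(L)=\min\Big\{\frac L{\beta_*},\ \inf_\beta\Big(\frac L\beta+\cT(\rho(\beta))\Big)\Big\}.
\]
In particular, $\cT(L)\sim L/\Lambda$ as $L\to\infty$. Inverting the formula, we find that, for large $t$,
\[
\Lambda t-\Phi(t)=\inf_EH_t(E)\quad\text{and}\quad\Lambda t-\Phi_-(t)=\inf_EH^-_t(E),
\]
where $0<E\le\Lambda-\beta_*$ and
\[
H_t(E):=Et+\rho(\Lambda-E),\qquad H_t^-(E):=Et+(\Lambda-E)\,\cT\big(\rho(\Lambda-E)\big).
\]
As $E\to0$, the second terms of both functions have the asymptotics \eqref{rhoE}. Substituting
$E=\eta\,t^{q-1}$ and dividing by $t^q$ leads in both cases to the function
$\eta+\frac\nu q(\kappa/\eta)^{d/\alpha}$. Its minimum is $\chi$ and is attained only at $\eta=q\chi$. Hence
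both infima equal $(\chi+o(1))t^q$, and \eqref{iid1} follows from Theorem~\ref{thm1}. Moreover, any $E_t$
that attains either infimum to within $1$ satisfies
\begin{equation}\label{Et}
E_t\sim q\chi\,t^{q-1}\quad\text{and}\quad\rho(\Lambda-E_t)\sim(1-q)\chi\,t^q .
\end{equation}

\medskip\noindent
We now feed the expansion of $\Phi_-$ back into $H^-_t$. It is equivalent to
\[
\Lambda\cT(L)=L+(\chi+o(1))(L/\Lambda)^q .
\]
For $E_t$ as in \eqref{Et}, and with $\rho=\rho(\Lambda-E_t)$, this gives
\[
H_t^-(E_t)-H_t(E_t)=(\chi+o(1))(\rho/\Lambda)^q+O(E_t\rho)=(\chi'+o(1))\,t^{q^2},
\]
because $E_t\rho=O(t^{2q-1})$ and $2q-1<q^2$. Using this first at a near minimizer of $H_t$ and then at one
of $H^-_t$, we obtain
\begin{equation}\label{gap}
\Phi(t)-\Phi_-(t)=(\chi'+o(1))\,t^{q^2}.
\end{equation}
By Theorems~\ref{thm1} and~\ref{thm2}, $\log|\Omega(t)|=q\Phi(t)+O(\log t)$ and
$\log|B_{R_-(t)}|=q\Phi_-(t)+O(\log^2t)$. This proves \eqref{iid3}.

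\medskip\noindent
Finally, let $w$ be the linearized solution, let $t\in[T+1,T+2]$, and let $\bar\beta$ be as in
\eqref{betabar}. Set $L=\Phi(T)-C_6\log T$, and note that $\rho(\bar\beta)\le L$ by \eqref{Et}. If
$|x|^{d+\alpha}\le e^L$, richness gives a $z$ with $\lambda_z\ge\bar\beta-C_0/T$ and
$|\ell z-x|\le\delta(\bar\beta)$. Then $w(\cdot,1)\ge u(\cdot,1)\ge T^{-C}e^{-L}$ on $Q_z$, and
Lemma~\ref{island} yields
\[
w(x,t)\ge T^{-C}e^{-L+\bar\beta T-\rho(\bar\beta)}>1
\]
if $C_6$ is large. Together with \eqref{gap} and Theorem~\ref{thm1}, this proves \eqref{iid4}.\qed

\appendix
\section{The Density of Islands in the I.I.D.\ Medium}

\noindent The following is a form of the Lifshitz tail, which is known for the integrated density of states;
see \cite{DV} for Poissonian traps and Kaleta and Pietruska-Pa\l uba \cite{KP2} for alloy-type potentials.
We prove it for the function $N$ by the usual coarse graining. We use the fractional Faber--Krahn inequality
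\begin{equation}\label{FK}
\cE(\psi,\psi)\ge\kappa\,|\{\psi\ne0\}|^{-\alpha/d}\|\psi\|^2 ,
\end{equation}
which holds because symmetric decreasing rearrangement does not increase $\cE$; see \cite{AL}.

\begin{lemma}\label{lifshitz}
For the medium of Theorem~\ref{thm3}, $\log N(\Lambda-E)\sim-\nu(\kappa/E)^{d/\alpha}$ as $E\to0$.
\end{lemma}

\begin{proof}
A ball of volume $(\kappa/E)^{d/\alpha}$ fits in a cube of side $CE^{-1/\alpha}$. If $\mu=\Lambda$ on the
ball, then the cube has $\lambda\ge\Lambda-E$. This happens with probability
$\exp(-(\nu+o(1))(\kappa/E)^{d/\alpha})$, which gives the lower bound.

For the upper bound, fix a small $\eta>0$. By Lemma~\ref{oneScale}, it is enough to estimate the probability
that $\lambda_0\ge\Lambda-(1+\eta)E$, with $\ell=\lceil C_\eta E^{-1/\alpha}\rceil$. Let $V=\Lambda-\mu\ge0$.
On this event, there is a $\phi\ge0$ that vanishes outside $Q_0$ and satisfies
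\[
\|\phi\|=1\quad\text{and}\quad\cE(\phi,\phi)+\int V\phi^2\le(1+\eta)E .
\]
Partition space into lattice cubes of side $b=\lceil\theta E^{-1/\alpha}\rceil$, which we call cells. A cell
$D$ is \emph{clear} if $D':=D\cap\{V\ge\tau\}$ has measure less than $\tau|D|$. Since
$\PP[V(0)<\tau]\to e^{-\nu}$ as $\tau\to0$, a binomial estimate allows us to fix $\tau>0$ such that a cell is
clear with probability at most $e^{-(\nu-\eta)b^d}$.

If $D$ is not clear, we average the inequality $\phi(x)^2\le2(\phi(x)-\phi(y))^2+2\phi(y)^2$ over $y\in D'$
and integrate over $x\in D$. This gives
\[
\int_D\phi^2\le\frac{Cb^\alpha}\tau\iint_{D\times D}\frac{(\phi(x)-\phi(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy
+\frac2{\tau^2}\int_DV\phi^2 .
\]
Let $U$ be the union of the clear cells that meet $Q_0$. Summing over the other cells, we get
\[
\int_{U^c}\phi^2\le C(b^\alpha\tau^{-1}+\tau^{-2})E\le\eta^4 ,
\]
provided that $\theta$ is fixed small enough and $E$ is small.

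Set $\psi=(\phi-\eta|U|^{-1/2})_+$. Then $\cE(\psi,\psi)\le(1+\eta)E$ and $\|\psi\|\ge1-2\eta$, and
Chebyshev's inequality on $U^c$ gives $|\{\psi\ne0\}|\le(1+\eta^2)|U|$. By \eqref{FK},
$|U|\ge(1-C\eta)(\kappa/E)^{d/\alpha}$. The cells are independent, and the number of cells that meet $Q_0$
is bounded independently of $E$. A union bound over the possible sets $U$ now yields
\[
N(\Lambda-E)\le C'_\eta\exp\big(-(\nu-\eta)(1-C\eta)(\kappa/E)^{d/\alpha}\big).
\]
Letting $E\to0$ and then $\eta\to0$ completes the proof.
\end{proof}

\end{document}
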